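\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}\newcommand{\p}{\mathfrak p}
\newcommand{\cO}{\mathcal O}\newcommand{\cH}{\mathcal H}\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}\newcommand{\cI}{\mathcal I}\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}\newcommand{\cZ}{\mathcal Z}\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}\newcommand{\cP}{\mathcal P}
\newcommand{\bM}{\mathbf M}\newcommand{\Lp}{\mathscr L_p(g,\mathbf f)}
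\newcommand{\GL}{\mathrm{GL}}\newcommand{\LT}{\mathrm{LT}}\newcommand{\dR}{\mathrm{dR}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\AJ}{AJ}\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\As}{As}\DeclareMathOperator{\cg}{cg}

\title[A $p$-adic Gross--Zagier formula over totally real fields]
{A $p$-adic Gross--Zagier formula for twisted triple products over totally real
fields, with arbitrary ramification at $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the $p$-adic Gross--Zagier formula of Blanco-Chac\'on--Fornea and
Huang--Kazi to every quadratic extension $L/F$ of totally real fields, using
cycles on quaternionic Shimura varieties. The prime $p$ may ramify in $F$ and in
$L$. The form over $L$ may have any local type at $p$, and the form over $F$ is
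non-critical of finite slope, with any level. In the trivial zero case the
formula is obtained only up to a correction term.
\end{abstract}

\maketitle

\section{Introduction}

This article proves a $p$-adic Gross--Zagier formula for twisted triple products
attached to an arbitrary quadratic extension $L/F$ of totally real fields, at an
arbitrary prime $p$. The formula computes a value of a $p$-adic $L$-function
outside its range of interpolation as the $p$-adic Abel--Jacobi image of a
generalised Hirzebruch--Zagier cycle.

The prototype is the formula of Darmon and Rotger \cite{DR} for three elliptic
modular forms. For $F=\Q$, the twisted version was proved by Blanco-Chac\'on and
Fornea \cite{BF} for ordinary families and $p$ split in $L$ (see also \cite{BS}),
and by Huang and Kazi \cite{HK} for finite slope families and $p$ unramified in
$L$. In \cite{BF,HK} the levels are prime to $p$ and the cycle lies over the
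modular curve. Two results on untwisted triple products are also close to ours.
Marannino \cite{Mar} allows two of three elliptic forms to be ramified at $p$ when
the third is ordinary. Barrera Salazar and Molina \cite{BM} construct $p$-adic
$L$-functions for ordinary families on Shimura curves, at an unramified prime of
degree one.

We now describe our setting. Fix an isomorphism $\C\cong\C_p$ and a real place
$\tau$ of $F$. These determine a prime $\p\mid p$ and an embedding of $E=F_\p$ in
$\C_p$. Let $B/F$ be a quaternion algebra split at $\tau$ and $\p$ and ramified at
the other real places. Let $\pi$ and $\sigma$ be automorphic representations of
$(B\otimes_FL)^\times$ and $B^\times$ which correspond to Hilbert cusp forms with
paritious weights $\geq2$. We assume that the central character of $\pi$ restricts
to that of $\sigma$. We also assume that the weights are balanced: for each real
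place $v$ of $F$, with extensions $v_1,v_2$ to $L$,
\[
k_v=\ell_{v_1}+\ell_{v_2}-2-2s_v,\qquad 0\leq s_v\leq\min(\ell_{v_1},\ell_{v_2})-2 .
\]
At $v=\tau$ we write simply $k,\ell_1,\ell_2,s$.

A \emph{refinement} of $\sigma_\p$ is a character $\chi$ of the diagonal torus
which occurs in its unnormalised Jacquet module. It corresponds to a finite slope
$\p$-stabilisation. Put $\chi(y)=\chi\mat y001$. Write a holomorphic form in $\pi$
as $g=\phi\otimes g^\p$, with $\phi$ in the Kirillov model of $\pi_\p$ for an
additive character of $L_\p=L\otimes_FE$ that is trivial on $E$. The Euler factors
in our formulae come from the local Asai integral
\[
Z(g,\chi)=\int_{E^\times}\phi(y)\chi(y)^{-1}\,d^\times y ,
\]
defined by analytic continuation. There is always a $\phi$ with $Z(g,\chi)=1$.

Suppose that $\chi$ is non-critical (Definition \ref{def:nc}). Then
$(\sigma,\chi)$ lies in a Coleman family $\mathbf f$. Its members
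$(\sigma_t,\chi_t)$ have weight $k+2t$ at $\tau$ and the weights of $\sigma$
elsewhere. They come with $\chi_t$-eigenfunctionals $\lambda_t$ on $\sigma_t$, which
serve as normalised Petersson products. Let $\zeta^*$ be the diagonal restriction,
$\delta$ the Maass--Shimura operator at $\tau_1$, and $H$ the holomorphic projection.

\begin{theorem}\label{thm:L}
Fix $g^\p$ and $\mathbf f$. There is a unique analytic function $\Lp$ near $t=0$
such that, for all $\phi$ and all sufficiently large and sufficiently divisible
integers $t$,
\[
Z(g,\chi_t)\cdot\Lp(t)=\lambda_t\bigl(H\zeta^*\delta^{\,t-s-1}g\bigr).
\]
\end{theorem}

The right hand side is a period to which Ichino's formula \cite{Ich} applies. Thus
$\Lp$ interpolates square roots of the central values
$L(\frac12,\As(\pi)\times\sigma_t^\vee)$.

At the balanced point $t=0$ there is a Hirzebruch--Zagier cycle $\Delta_{\ell,k}$.
It comes from the map from the Shimura curve of $B$ to the Shimura surface of
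$B\otimes_FL$. The refinement and $\lambda_0$ single out a Frobenius eigenclass
$\eta_f$ in the dual of the de Rham cohomology of the curve (\S\ref{ss:AJ}). We call
$(\pi,\sigma)$ \emph{exceptional} if $\sigma_\p\cong\mathrm{St}\otimes\chi_0$ is a
twisted Steinberg representation and $\chi_0$ is a direct summand of the Asai
parameter of $\pi_\p$. This is the trivial zero case. Here is our main result.

\begin{theorem}\label{thm:main}
If $\chi$ is non-critical and $(\pi,\sigma)$ is not exceptional, then for every
$g=\phi\otimes g^\p$
\[
\AJ_p(\Delta_{\ell,k})(\omega_g\otimes\eta_f)=(-1)^s\,s!\;Z(g,\chi)\cdot\Lp(0).
\]
In particular, if $\sigma_\p$ is a principal series there is no condition on $\pi_\p$.
\end{theorem}

When the levels are prime to $\p$ the formula becomes explicit. The normalisations
below are fixed in \S\ref{ss:unr}.

\begin{cor}\label{cor:unr}
Suppose that $g\in\pi$ and $f\in\sigma$ are spherical at $\p$, and that the root
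$\alpha_f$ of the Hecke polynomial of $f$ is non-critical. Put $X=\alpha_f^{-1}$. Then
\[
\Lp(0)=\frac{(-1)^s}{s!}\cdot\frac{\mathscr E_\p}{1-\beta_f/\alpha_f}\cdot
\AJ_p(\Delta_{\ell,k})(\omega_g\otimes\eta_f^\circ),
\]
where, in terms of the Hecke roots of $g$ at the primes above $\p$,
\[
\mathscr E_\p=\begin{cases}
(1-\alpha_1\beta_1\alpha_2\beta_2X^2)^{-1}
\prod_{\gamma_i\in\{\alpha_i,\beta_i\}}(1-\gamma_1\gamma_2X)&\text{if $\p$ splits in $L$,}\\
(1-\alpha X)(1-\beta X)&\text{if $\p$ is inert in $L$,}\\
(1+\alpha\beta X)^{-1}(1-\alpha^2X)(1-\beta^2X)&\text{if $\p$ ramifies in $L$.}
\end{cases}
\]
\end{cor}

For $F=\Q$ and $B=M_2(\Q)$, the first two cases are \cite[Theorems 1.2 and 1.3]{HK}.
Theorem \ref{thm:main} allows any base field, any ramification and level at $p$,
infinite slope for $g$, and every balanced weight. It also needs no Heegner
hypothesis. Indeed, for a balanced pair of Hilbert forms with root number $-1$, the
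places with local sign $-1$ in the sense of \cite{Pra} are odd in number and include
all real places. Removing $\tau$ leaves the ramification set of an algebra $B$, which
is split at $\p$ whenever $\sigma_\p$ is a principal series.

The result has three limitations. In the exceptional case we obtain a formula with
a correction term that we do not evaluate (Proposition \ref{prop:reg}). Critical
refinements are not treated. Finally, only the weight at $\tau$ varies. For $F\neq\Q$
our function is therefore not the one of \cite{Kaz,HK}, in which $f$ dominates at
every real place, and we make no claim about that function.

The proof has two ingredients. The first is the iteration of the Gauss--Manin
connection, which goes back to Andreatta and Iovita \cite{AI}. We estimate its
spectrum on Serre--Tate discs by Lubin--Tate theory, as in \cite{LZZ} (see also
\cite{GHH}), and we take from \cite{GPR} the idea of propagating such an estimate
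to a strict neighbourhood. The second is the description of the Abel--Jacobi class
by relative cohomology. It is used for diagonal classes in \cite{HKM}, following
Sangiovanni Vincentelli and Skinner. To treat bad reduction, we let a finite
unipotent group act on the pair formed by the surface and the translates of the
curve, and we use the functoriality of Hyodo--Kato cohomology. No integral model of
the surface is needed outside its ordinary locus.

\medskip
\noindent\textbf{Notations.} Let $\cO$ be the ring of integers of $E$, with
uniformiser $\varpi$, and let $R=\cO_L\otimes_{\cO_F}\cO$. The places $\tau_1,\tau_2$
give the two $E$-algebra maps $L_\p\to\C_p$. Write $R=\cO\oplus\cO\vartheta$ and put
$\psi(x+y\vartheta)=\psi_E(y)$, where $\psi_E$ has conductor $\cO$. Then $\psi$ is
trivial on $E$, and $R$ is self-dual for it. Kirillov models are taken with respect
to $\psi$, and $\cO^\times$ has volume $1$. Coefficients are in $\C_p$. Quasi-compact
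opens of analytic varieties carry their overconvergent structure sheaves.

\section{The twisted triple product \texorpdfstring{$p$}{p}-adic
\texorpdfstring{$L$}{L}-function}

\subsection{Generalities on quaternionic modular forms}\label{ss:forms}
We use the standard unitary models (cf.\ \cite[\S2]{Car}, \cite{Sai}). Choose an
imaginary quadratic field $\mathcal K\subset\C$ in which $p=\wp\bar\wp$ splits, with
$\wp$ induced by $\C\cong\C_p$. Put
\[
G_L=\bigl((B\otimes_FL)^\times\times(L\otimes\mathcal K)^\times\bigr)/L^\times,
\]
and define $G_F$ likewise. We have $G_L(\mathbb A_f)=\GL_2(L_\p)\times G_L^\p$, and we
call the second factor \emph{tame}. The Shimura varieties of $G_F$ and $G_L$ are a curve
$C$ and a surface $S$ over $E$, with a map $\zeta\colon C\to S$. We fix small
compatible tame levels, for which $g^\p$ is invariant and $\sigma$ has invariants.
The one for $G_F$ is denoted $K^\p$.

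The surface $S$ parametrises abelian varieties $A$ of dimension $4[L:\Q]$ up to
isogeny, with an action of $B\otimes_FL\otimes\mathcal K$, a polarisation up to
$L_+^\times$, and a level structure. The same holds for $C$, and $\zeta$ is
$A\mapsto A\otimes_FL$. As with Hilbert modular varieties, $S$ and $C$ are finite
quotients of finite unions of PEL varieties. We work on these covers and take
invariants without further mention.

For an embedding $\nu$ of $L$, the part of $H^1_\dR(A)$ on which $L\otimes\mathcal K$
acts by $\nu\otimes\mathrm{id}$ is a sum of two copies of a rank two bundle $\cH_\nu$.
The Shimura datum is chosen so that $\Fil^1\cH_\nu=0$ for $\nu\nmid\tau$. For
$\cH_i=\cH_{\tau_i}$, the Hodge filtration is a line bundle $\underline\omega_i$. The
Kodaira--Spencer map gives $\Omega^1_S=\Omega_1\oplus\Omega_2$ with
$\Omega_i\cong\underline\omega_i^2\otimes\det\cH_i^{-1}$. We normalise it so that $\mu$
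corresponds to $\omega^2/(\eta\wedge\omega)$ if $\nabla\omega\equiv\eta\otimes\mu$ modulo
$\omega$. On $C$ we have likewise $\cH_v$, $\underline\omega$ and $\Omega$.

For a large integer $w$ of the same parity as the $\ell_\nu$, put
\[
\cV=\bigotimes_\nu\Sym^{\ell_\nu-2}\cH_\nu\otimes(\det\cH_\nu)^{(w+2-\ell_\nu)/2},\qquad
\cW=\bigotimes_v\Sym^{k_v-2}\cH_v\otimes(\det\cH_v)^{(2w+2-k_v)/2}.
\]
The Clebsch--Gordan map $\cg\colon\zeta^*\cV\to\cW$ is defined at each $v$ as follows.
Embed the two symmetric powers in tensor powers by averaging, apply
$x\otimes y\mapsto x\wedge y$ to $s_v$ pairs of factors, and multiply the remaining
factors. Let $d=w[L:\Q]$. By Schur--Weyl duality, $\cV$ is cut out of $H^d_\dR(A^d/S)$
by a linear combination of endomorphisms of $A^d$. The same is true of the summand
of $\zeta^*\cV$ that $\cg$ identifies with $\cW$.

Write $\cV=\Sym^{\ell_1-2}\cH_1\otimes\Sym^{\ell_2-2}\cH_2\otimes\cV'$ and
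$\cW=\Sym^{k-2}\cH_\tau\otimes\cW'$, and set
\[
\cL=\underline\omega_1^{\ell_1-2}\otimes\underline\omega_2^{\ell_2-2}\otimes\cV'\otimes\Omega^2_S,
\qquad \cM=\underline\omega^{k-2}\otimes\cW'\otimes\Omega .
\]
We twist $\pi$ by a power of the norm and extend it to $G_L$ by a Hecke character of
$L\otimes\mathcal K$, so that its holomorphic forms are sections of $\cL$. We treat
$\sigma$ in the same way, using the restricted characters, and its holomorphic forms
are then sections of $\cM$. This does not change any period. From now on $\pi$ and
$\sigma$ denote these spaces of sections. The map $\cg$ away from $\tau$ and the
Kodaira--Spencer map at $\tau$ give the diagonal restriction
$\zeta^*\cL\to\cM\otimes\Omega^{s+1}$.

\subsection{The Igusa loci}
For $n\geq1$ we use at $\p$ the level
\[
K(n)=\Bigl\{\mat abc{a'}\in\GL_2(R):\ a\equiv a'\equiv1\bmod\varpi^n,\ c\equiv0\bmod\varpi^{2n}\Bigr\}
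\]
and its intersection with $\GL_2(E)$. It is conjugate to a principal congruence
subgroup and is normalised by $\mat1x01$ for $x\in\varpi^{-n}R$. Hence the finite group
$\Gamma=\varpi^{-n}R/R$ acts on $S$.

Let $\cG$ be the summand of $A[\wp^\infty]$ cut out by $\p$ and a rank one idempotent of
$B_\p$. It is a strict $\cO$-module with an action of $R$, and its Tate module is
$Re_1\oplus Re_2$. Fix a Lubin--Tate group $\LT$ for $\cO$ and a generator of its Tate
module, and put $\LT_R=\LT\otimes_\cO R$. Let $\cI_S\subset S^{\rm an}$ be the locus where
$A$ has good reduction and the connected part $\cG^0$ has Tate module $Re_1$, for some
representative of the level structure. Define $\cI_C$ in the same way. Both loci are
defined over $E$, and $\zeta(\cI_C)\subset\cI_S$.

\begin{prop}\label{prop:igusa}
\begin{enumerate}
\item Over a finite extension of $E$, the loci $\cI_S$ and $\cI_C$ are generic fibres of
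smooth quasi-compact formal schemes over which $A$ extends. The locus $\cI_C$ is affinoid.
\item Each residue disc of $\cI_S$ is isomorphic to the generic fibre $\DD$ of $\LT_R$.
On it $\cG$ is the universal extension of $L_\p/R$ by $\LT_R$, and
$\Gamma=\DD[\varpi^n]$ acts by translations.
\item The group $\Gamma$ acts trivially on $H^*_\dR(\cI_S,\cV)$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $p$ splits in $\mathcal K$, we may choose $A$ in its isogeny class so that the
polarisation makes $A[\bar\wp^\infty]$ dual to $A[\wp^\infty]$. Consider the formal PEL
moduli problem with the following conditions. The group $A[\wp^\infty]$ is \'etale away
from $\p$. The strict module $\cG$ is an extension of a form of $L_\p/R$ by a form of
$\LT_R$, and both forms are trivialised on the $\varpi^n$-torsion. By Serre--Tate theory
(\cite{Kat}, \cite[Appendix B]{LZZ}), deforming a closed point amounts to deforming this
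extension. The deformation space is thus $\mathrm{Ext}_R(L_\p/R,\LT_R)=\LT_R$, which is
smooth whether or not $R$ is ramified. The locus $\cI_S$ is a union of components of the
generic fibre. The same applies to $C$. There the special fibre is finite over the
complement of the supersingular points in the curve of level $\GL_2(\cO)$, so it is
affine. This proves (1).

At $z\in\DD$, the choices of $e_2$ correspond to the compatible systems of division
points of $z$. Replacing $e_2$ by $e_2+xe_1$ therefore replaces $z$ by $z+x$, which
gives (2).

For (3) we use the twisting isogeny of Gouv\^ea (cf.\ \cite{How}). Up to the scalar
$\varpi^n$, the passage to the lattice $Re_1+R(e_2+xe_1)$ is done in two steps. First
divide by $\cG^0[\varpi^n]$. The $\varpi^n$-torsion of the quotient is canonically
$\LT_R[\varpi^n]\times\varpi^{-n}R/R$. Then divide by the graph of the homomorphism
$\varpi^{-n}R/R\to\LT_R[\varpi^n]$ defined by $x$. This makes sense on the formal model.
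On the special fibre the graph does not depend on $x$, because $\LT_R$ is connected. So the
resulting morphisms $A^d\to A^d$, for $x\in\Gamma$, all have the same reduction. The de
Rham cohomology of $A^d|_{\cI_S}$ is functorially the rigid cohomology of its special
fibre \cite{GK00,GK04}, and (3) follows.
\end{proof}

Consider the tower over $\cI_S$ on which $\cG^0$ and $\cG/\cG^0$ are fully trivialised. It
splits over each residue disc. On it $\cH_i$ has a canonical basis: $\eta_i$ comes from
the \'etale quotient, and $\omega_i\in\underline\omega_i$ restricts to a fixed invariant
differential of $\LT_R$. By functoriality, $\mat a*0{a'}$ multiplies $\omega_i$ by
$\tau_i(a)^{-1}$ and $\eta_i$ by $\tau_i(a')^{-1}$, and tame correspondences preserve
both. By \cite{Kat} and \cite[Appendix B]{LZZ},
\[
\nabla\eta_i=0,\qquad\nabla\omega_i=\eta_i\otimes\mu_i,
\]
where $\mu_i$ is an invariant differential of $\DD$ on which $R$ acts by $\tau_i$. Let
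$\theta_1,\theta_2$ be the dual vector fields. Each $\cH_\nu$ is an extension of
constant connections on $\DD$, coming from the connected and \'etale parts. Hence $\cV'|_\DD$
has a finite horizontal filtration whose graded pieces have horizontal,
$\Gamma$-invariant, integral bases.

By Cartier duality, for each $a\in R$ there is a homomorphism
$q^a\colon\LT_R\to\widehat{\mathbb G}_m$ over $\cO_{\C_p}$ that induces $x\mapsto\psi(ax)$ on
the torsion $L_\p/R$. We have $\theta_1q^a=c\,\tau_1(a)q^a$ for a constant $c$. It is
non-zero because the $d\log q^a$ span the invariant differentials. We rescale $\omega_1$
so that
\begin{equation}\label{eq:theta}
\theta_1q^a=\tau_1(a)q^a .
\end{equation}
We then rescale $(\omega_2,\eta_2)$ so that both bases restrict to the same basis
$(\omega,\eta)$ over $\cI_C$, and we put $\mu=\zeta^*\mu_i$.

\subsection{Iteration of the Gauss--Manin connection}
Let $\cP\to S$ classify pairs consisting of a generator of $\Omega_1$ and a splitting of
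the Hodge filtration of $\cH_1$. A local section of $\cP$ gives coordinates $(u,Y)$ on the
fibres. For the canonical basis, $u$ is the ratio of $\mu_1$ to the tautological
generator, and the tautological splitting projects $\eta_1$ to $Y\omega_1$. Nearly
holomorphic sections of $\cL\otimes\Omega_1^r$ are the sections of $\cL$ over $\cP$ that
are homogeneous of degree $r$ in $u$. The $\Omega_1$-component of the Gauss--Manin
connection is an algebraic, Hecke equivariant differential operator $\nabla_1$ on $\cL$
over $\cP$. It is the algebraic form of $\delta$. Write sections as
$h\,\omega_1^{\ell_1-2}\omega_2^{\ell_2-2}\mu_1\wedge\mu_2$ with $h$ valued in $\cV'$. The
Leibniz rule gives
\begin{equation}\label{eq:nabla}
\nabla_1=u\bigl(\theta_1+Y(\ell_1+2u\partial_u-Y\partial_Y)\bigr).
\end{equation}

Put $\rho=|\varpi|^n$. Changing the point of the tower multiplies $u$ and $Y$ by elements
of $\tau_1(1+\varpi^nR)$. So
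\[
\cZ=\{|u-1|\leq\rho,\ |Y|\leq\rho^2\}\subset\cP|_{\cI_S}
\]
is a well defined quasi-compact open, stable under $\Gamma$.

\begin{lemma}\label{lem:circles}
Let $T$ be a differential operator on a vector bundle over $\cP$, and let $h$ be a section
with $|T^mh|_\cZ=O(\epsilon^m)$. For each $\epsilon'>\epsilon$, we have
$|T^mh|=O(\epsilon'^m)$ on some strict neighbourhood of $\cZ$.
\end{lemma}

\begin{proof}
We may replace $\cZ$ by a connected dagger affinoid on which the bundle is trivial.
Noether normalisation \cite[\S1]{GK00} gives a finite map onto the unit polydisc, which is
flat by smoothness. It extends to finite flat maps from strict neighbourhoods $\cZ_x$ to
the polydiscs of radius $e^x$, for $0\leq x\leq x_0$. If the $c_i$ are the coefficients of
the characteristic polynomial of a function, its supremum on $\cZ_x$ is
$\max_i|c_i|_{e^x}^{1/i}$. The logarithm of this is convex in $x$. On $\cZ_{x_0}$ the
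operator $T$ is bounded, say by $b$. Therefore
$|T^mh|_{\cZ_x}=O\bigl((\epsilon^{1-x/x_0}b^{x/x_0})^m\bigr)$, and we take $x$ small.
\end{proof}

Choose a locally constant function $\phi^\flat$ supported on $R^\times$ and equal to $\chi$
on $\cO^\times$. If $\chi$ is unramified, take the indicator function of $R^\times$. Put
$g^{[\p]}=\phi^\flat\otimes g^\p$, so that $Z(g^{[\p]},\chi)=1$. For large $n$ this form has
level $K(n)$, and
\[
g^{[\p]}=\sum_ag_a,\qquad \mat1x01g_a=\psi(ax)g_a\quad(x\in\Gamma),
\]
where $a$ runs over representatives in $R^\times$ of $(R/\varpi^n)^\times$.

Let $\Lambda$ be the ring of functions on a small closed disc around $0$, with coordinate
$t$. We take the disc so small that $c^t=\exp(t\log c)$ converges for all $c$ within
distance $|p|$ of $\tau_1(R^\times)$. There is an integer $t_0>0$ in the disc such that
$c^t$ is the usual power for all $t\in t_0\Z$. We will freely shrink the disc and replace
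$t_0$ by a multiple.

\begin{prop}\label{prop:iter}
For $n$ large and $r\in\Z$, the series
\[
\nabla_1^{r+t}g^{[\p]}=\sum_a\tau_1(a)^{r}\tau_1(a)^{t}\sum_{m\geq0}\binom{r+t}m
\bigl(\tau_1(a)^{-1}\nabla_1-1\bigr)^mg_a
\]
converges over $\Lambda$ on a strict neighbourhood of $\cZ$, and $u\partial_u$ acts on it by
$r+t$. If $t\in t_0\Z$ and $r+t\geq0$, it is the usual iterate. If $h$ is the coefficient
of $g^{[\p]}$ in the canonical basis, then at $t=0$ its coefficient is
\begin{equation}\label{eq:iter}
u^r\sum_{j\geq0}\binom rj\prod_{i=1}^j(\ell_1+r-i)\;Y^j\,\theta_1^{r-j}h .
\end{equation}
\end{prop}

\begin{proof}
Consider the Banach space of bounded sections over
$\DD\times\{|u-1|\leq\rho,\ |Y|\leq\rho^2\}$ on which $\Gamma$ acts by $\psi(a\,\cdot)$.
The operator $\nabla_1$ is bounded on it and preserves the filtration coming from $\cV'$.
So the spectral radius of $\nabla_1-\tau_1(a)$ can be computed on the graded pieces, that
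is, on scalar functions. Such a function is $q^a\cdot[\varpi^n]^*h'$, where $h'$ has the
same supremum. By \eqref{eq:theta},
\[
(\theta_1-\tau_1(a))\bigl(q^a[\varpi^n]^*h'\bigr)=\varpi^nq^a[\varpi^n]^*(\theta_1h').
\]
Thus $\theta_1-\tau_1(a)$ has norm at most $c_0\rho$, where $c_0\geq1$ bounds $\theta_1$ on
bounded functions on $\DD$ and does not depend on $n$. The operators $u-1$, $Y$,
$Yu\partial_u$ and $Y^2\partial_Y$ have norm at most $\rho$. By \eqref{eq:nabla}, the
spectral radius of $\nabla_1-\tau_1(a)$ is at most $c_0\rho$. Choose $n$ with
$c_0\rho<|p|^3$.

The Banach space and the operator are the same for all residue discs, since the universal
deformation of $A[\wp^\infty]$ is. Hence $|(\nabla_1-\tau_1(a))^mg_a|_\cZ=O(|p|^{3m})$. By
Lemma \ref{lem:circles} this is $O(|p|^{2m})$ on a strict neighbourhood. As
$|\binom{r+t}m|\leq|p|^{-m}$, the series converges there. The assertion on $u\partial_u$
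follows from $[u\partial_u,\nabla_1]=\nabla_1$, and the next one from the binomial theorem.

For $r\geq0$, formula \eqref{eq:iter} follows from \eqref{eq:nabla} by induction. The
operator $\theta_1$ satisfies the same spectral estimate, so its powers on $h$ are given by
the same series. For $r<0$ we may therefore apply the formula to $r+t_0p^m$ and let
$m\to\infty$ in each coefficient of $Y$.
\end{proof}

We fix such an $n$, large enough that $\chi$ is trivial on the diagonal of $K(n)$.

\subsection{Families of nearly overconvergent forms}
Let $M_k^\dagger$ and $M^\dagger_{2-k}$ be the spaces of overconvergent sections of $\cM$ and
$\cM\otimes\Omega^{1-k}$ on $\cI_C$. Let $U$ be the average of the operators
$\mat\varpi b01$ over $b\in\cO/\varpi$. Let $\mathbb T$ be the algebra generated by $U$, the
diagonal torus of $\GL_2(\cO)$, the centre of $G_F(\mathbb A_f)$, and the spherical Hecke
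operators away from $p$ and the level. The pair $(\sigma,\chi)$ defines a character of
$\mathbb T$, which sends $U$ to $\chi(\varpi)$.

\begin{definition}\label{def:nc}
The refinement $\chi$ is \emph{non-critical} if this character does not occur in
$M^\dagger_{2-k}$, and its generalised eigenspace $\bM_0\subset M_k^\dagger$ is a single copy
of $(\sigma^\p)^{K^\p}$, consisting of forms in $\sigma$.
\end{definition}

The condition does not depend on $n$. For the modular curve it is the usual one: $\chi$
occurs once in the Jacquet module and is not $\theta$-critical. The latter is automatic in
slope $<k-1$ \cite{Col96,Bel}. (Omitting the residue discs of the cusps does not change the
finite slope spaces.) For small slope classicality on Shimura curves, see \cite{Kas09,Din}.

Since $\cI_C$ is affinoid with smooth reduction, $\mu$ modulo $\varpi^n$ lifts to a
differential on $\cI_C$. Approximate this lift and the splitting given by $\eta$ by
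overconvergent ones. We get an overconvergent section of $\zeta^*\cP$ whose coordinates
satisfy
\[
u'=cu,\qquad Y'=c^{-1}Y+b,\qquad |c-1|\leq\rho,\quad |b|\leq|\varpi|\rho^2\quad\text{on }\cI_C .
\]
Let $\cN$ be the module of formal expressions $u'^{\,t}\sum_jh_jY'^j$. Here the $h_j$ are
$\Lambda$-valued sections of $\cM$ on a common strict neighbourhood of $\cI_C$, with
$|h_j|\rho^{2j}\to0$. It is a direct limit of orthonormalisable Banach $\Lambda$-modules,
filtered by the degree in $Y'$. By Proposition \ref{prop:iter},
\[
\zeta^*\nabla_1^{t-s-1}g^{[\p]}\in\cN .
\]

A Hecke correspondence changes the coordinates by $u'\mapsto cu'$ and
$Y'\mapsto c^{-1}Y'+b$. We let it act on $\cN$ with the factor $c^t$, where
$\log\varpi=0$. The transformation law of $(\omega,\eta)$ gives the following bounds on
$\cI_C$, and by continuity on a small strict neighbourhood. For tame correspondences and
the diagonal torus of $\GL_2(\cO)$, the function $c$ is close to an element of
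$\cO^\times$ and $|b|<\rho^2$. For $U$, the function $\varpi c$ is close to $1$ and
$|b|\leq|\varpi|^{1/2}\rho^2$. So these operators preserve $\cN$, and $U$ maps the disc
$|Y'|\leq\rho^2$ into a strictly smaller one. On the base, $U$ is a multiple of the trace
along the Frobenius lift $\cG\mapsto\cG/\cG^0[\varpi]$, so it improves overconvergence
(cf.\ \cite{Kas04}). Consequently $U$ is compact, its finite slope spaces do not depend on
the neighbourhood, and its norm on $\cN/\Fil_j\cN$ tends to $0$ as $j\to\infty$. At
$t\in t_0\Z$ it is $\varpi^t$ times the classical operator.

We also use the Casimir operator $\square=\nabla\circ u^{-1}\partial_Y$, where $\nabla$ is the
analogue of $\nabla_1$ for $C$. It is independent of coordinates and commutes with the
Hecke operators. By the analogue of \eqref{eq:nabla}, it acts on the $j$-th graded piece
of $\cN$ by $j(k+2t-1-j)$.

\begin{prop}\label{prop:family}
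Let $\chi$ be non-critical. After shrinking the disc, there is a Hecke equivariant projector
$e_f$ from $\cN$ onto a finite free submodule $\bM\subset\Fil_0\cN$ with fibre $\bM_0$ at
$t=0$. It has the following properties.
\begin{enumerate}
\item The generalised $(\sigma,\chi)$-eigenspace of $H^1_\dR(\cI_C,\cW)$ is $\bM_0$, and at
$t=0$ the map $e_f$ induces the projection onto it.
\item For positive $t\in t_0\Z$, the fibre $\bM_t$ lies in a cuspidal representation
$\sigma_t$. It belongs to a refinement $\chi_t$ which equals $\chi$ on $\cO^\times$, and
$\sigma_{t,\p}$ is a principal series for $t$ large. On nearly holomorphic cusp forms of
degree less than $(k+2t)/2$ we have $e_f=e_fH$.
\end{enumerate}
\end{prop}

\begin{proof}
At $t=0$, consider the generalised eigenspace in $\cN_0$ for $(\sigma,\chi)$ and
$\square=0$. It lies in some $\Fil_j$, by the bound on $U$. Only the graded pieces $j=0$
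and $j=k-1$ have $\square=0$, and these are $M_k^\dagger$ and $M_{2-k}^\dagger$. So this
eigenspace is $\bM_0$.

By Riesz theory \cite{Col97,Buz}, the generalised $\chi(\varpi)$-eigenspace of $U$ on
$\cN_0$ extends near $t=0$ to a finite free summand of $\cN$. The ring of germs at $t=0$ is
henselian, so this summand decomposes further under $\mathbb T$ and $\square$. This gives
$\bM$ and $e_f$, which is a limit of polynomials in these operators. The submodule
$e_f\Fil_0\cN\subset\bM$ surjects onto $\bM_0$. By Nakayama's lemma it equals $\bM$ after
shrinking, and so $e_f\square=0$.

The sections of $\cW\otimes\Omega$ on $\cI_C$ form $\Fil_{k-2}\cN_0$. Comparing graded pieces
gives
\[
\Fil_{k-2}\cN_0=M_k^\dagger\oplus\square\Fil_{k-2}\cN_0,\qquad
\nabla H^0(\cI_C,\cW)=\nabla^{k-1}M_{2-k}^\dagger\oplus\square\Fil_{k-2}\cN_0 .
\]
As $(\sigma,\chi)$ does not occur in $M_{2-k}^\dagger$, this proves (1).

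The module $\bM_0$ is simple for the full tame Hecke algebra. By Burnside's theorem and
Nakayama's lemma, that algebra generates $\mathrm{End}_\Lambda\bM$ after shrinking. So every
$\bM_t$ is simple, and $\mathbb T$ acts on it by scalars.

For classicality we use the familiar multiplication by a lift of the Hasse invariant. On
the smooth model of level $\GL_2(\cO)$, a power of the reduction of $\mu$ is, up to
scaling, an even power of the Hasse invariant. The sheaf $\Omega$, with logarithmic poles
at any cusps, is ample there (cf.\ \cite{Kas04}). Enlarging $t_0$, we find a holomorphic form
$\mathsf A$ with values in $\Omega^{t_0}$ such that $|\mathsf A/\mu^{t_0}-1|<|p|$ on $\cI_C$.
For $0\neq f\in\bM_0$, the element
\[
e_f\bigl(f\cdot(\mathsf A/u'^{\,t_0})^{t/t_0}u'^{\,t}\bigr)\in\bM
\]
does not vanish near $t=0$. At positive $t\in t_0\Z$ it is $e_f(f\mathsf A^{t/t_0})$. This is
a classical cusp form, because classical cusp forms make up a finite-dimensional stable
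subspace. Being simple, $\bM_t$ is then classical. This defines $\sigma_t$ and $\chi_t$.

The restriction of $\chi_t$ to $\cO^\times$ is constant, since the torus acts on $\cN$ through
a finite group. The valuation of $\varpi^t\chi_t(\varpi)$ is constant near $t=0$. For a twisted
Steinberg representation, $\chi_t(\varpi)^2$ is determined by the central character, which does
not depend on $t$. So $\sigma_{t,\p}$ is a principal series for large $t$. Finally $H$ is the
projector onto $\ker\square$ along the image of $\square$, whence $e_f=e_fH$.
\end{proof}

\begin{definition}
A \emph{Coleman family} $\mathbf f$ through $(\sigma,\chi)$ is the module $\bM$ together with a
linear form $\lambda\colon\bM\to\Lambda$. We put
\[
\Lp=\lambda\bigl(e_f\,\zeta^*\nabla_1^{t-s-1}g^{[\p]}\bigr)\in\Lambda .
\]
\end{definition}

The choice of $\lambda$ is the choice of a tame test vector. For $t\geq0$ in $t_0\Z$, the form
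$\lambda\circ e_f$ on $\sigma_t^{K(n)K^\p}$ is an eigenvector of $U$ with non-zero eigenvalue.
By the theory of canonical lifts \cite[\S4]{Cas}, it extends uniquely to a form $\lambda_t$ on
$\sigma_t^{K^\p}$ which transforms by $\chi_t$ under the upper triangular subgroup of
$\GL_2(E)$. We extend $\lambda_t$ by zero to the other automorphic representations.

\subsection{The interpolation formula}
All Euler factors come from the next lemma. It is the usual uniqueness argument for the
local Asai integral (cf.\ \cite{Fli}).

\begin{lemma}\label{lem:local}
Let $\chi$ be a refinement of $\sigma_\p$, with $(\pi,\sigma)$ not exceptional. Then
$Z(\cdot,\chi)$ is defined on $\pi_\p$. Every linear form $I$ on $\pi_\p$ satisfying
\[
I\bigl(\mat yx01\phi\bigr)=\chi(y)I(\phi)\qquad(y\in E^\times,\ x\in E)
\]
equals $I(\phi^\flat)Z(\cdot,\chi)$.
\end{lemma}

\begin{proof}
The character $x\mapsto\psi(ax)$ is trivial on $E$ exactly when $a\in E$, and
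$E\smallsetminus\{0\}\subset L_\p^\times$. So the coinvariants $\pi'$ of $\pi_\p$ under
$\mat1E01$ fit into an exact sequence of $E^\times$-modules
\[
0\to C_c^\infty(E^\times)\to\pi'\to J\to0,
\]
where $J$ is the Jacquet module of $\pi_\p$. Suppose that $\chi$ does not occur in $J$. Then
some element $Q$ of the group algebra of $E^\times$ kills $J$ and has $\chi(Q)=1$. The formula
$Z(\phi,\chi)=Z(Q\phi,\chi)$ gives the analytic continuation, and $I(\phi)=I(Q\phi)$. The lemma
then follows from the uniqueness of Haar measure.

It remains to see that $\chi$ does not occur in $J$. Twist so that both representations are
unitary, and hence tempered \cite{Bla}. The characters of $E^\times$ in $J$ have absolute value
$|y|_E^c$ with $c\geq1$. Equality holds only if $\pi_\p$ is a principal series. In that case they
have the form $\xi|\cdot|_E$, where $\xi$ is the restriction to $E^\times$ of an inducing
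character and so is a summand of the Asai parameter. On the other side,
$|\chi|=|\cdot|_E^{1/2}$ if $\sigma_\p$ is a principal series, and $\chi=\chi_0|\cdot|_E$ if
$\sigma_\p=\mathrm{St}\otimes\chi_0$. A coincidence therefore forces the pair to be exceptional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L}]
Let $t\in t_0\Z$ be large. The map
$\phi\mapsto H\zeta^*\delta^{t-s-1}(\phi\otimes g^\p)$ is $\GL_2(E)$-equivariant, and
$\sigma_{t,\p}$ is a principal series. So Lemma \ref{lem:local}, for $(\sigma_t,\chi_t)$, applies
to the composite $I$ of this map with $\lambda_t$. By Propositions \ref{prop:iter} and
\ref{prop:family}(2), $I(\phi^\flat)=\Lp(t)$. Uniqueness holds because these $t$ accumulate
at $0$.
\end{proof}

\section{Hirzebruch--Zagier cycles and their Abel--Jacobi images}

\subsection{Specialisation at the balanced weight}

\begin{lemma}\label{lem:primitive}
There is an overconvergent section $G$ of $\cV\otimes\Omega^1_S$ on $\cI_S$, with average zero
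under $\Gamma$, such that
\[
\nabla G=g^{[\p]},\qquad \cg(\zeta^*G)=(-1)^ss!\;\zeta^*\nabla_1^{-s-1}g^{[\p]} .
\]
\end{lemma}

\begin{proof}
The computation is that of \cite[\S3]{HK}. Put $m=\ell_1-2$. By \eqref{eq:iter},
$\nabla_1^{-1}g^{[\p]}$ is a polynomial of degree at most $m$ in $Y$. It therefore defines an
overconvergent section of $\cV\otimes\Omega_2$, namely
\[
G=\sum_{j=0}^m(-1)^j\frac{m!}{(m-j)!}\,(\theta_1^{-1-j}h)\;
\omega_1^{m-j}\eta_1^j\,\omega_2^{\ell_2-2}\otimes\mu_2 .
\]
Its average is zero, as that of $g^{[\p]}$ is. Since $d\mu_2=0$, the sum for $\nabla G$ telescopes
to $g^{[\p]}$.

At $\tau$, the map $\cg$ kills $\omega^{m-j}\eta^j\otimes\omega^{\ell_2-2}$ if $j<s$. If $j=s+i$,
it sends this to $\binom js\binom ms^{-1}\omega^{k-2-i}\eta^i(\eta\wedge\omega)^s$. So
$\zeta^*(\theta_1^{-1-s-i}h)$ occurs in $\cg(\zeta^*G)$ with coefficient
\[
(-1)^{s+i}(s+i)!\binom{m-s}i=(-1)^ss!\binom{-s-1}i\prod_{e=1}^i(\ell_1-s-1-e).
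\]
Now compare with \eqref{eq:iter} for $r=-s-1$.
\end{proof}

\subsection{The Abel--Jacobi map}\label{ss:AJ}
We use three known results.

\smallskip
(a) Smooth dagger varieties over $E$ have a functorial geometric Hyodo--Kato complex, with
Frobenius, monodromy and Galois action. It has a functorial comparison isomorphism with the de
Rham complex over $\C_p$ \cite[\S4]{CN}. For an algebraic variety it agrees with the algebraic
Hyodo--Kato complex \cite{Sha}, which computes $D_{\rm pst}$ of \'etale cohomology \cite{Bei}.
Apply this to $A^d$, pass to cones, and use the projectors of \S\ref{ss:forms}. Then the de Rham
cohomology groups below, including the relative ones, are Weil--Deligne representations of $E$.
Pull-backs, connecting maps, Hecke operators and $\cg$ are morphisms of such representations.

\smallskip
(b) The $\pi$-part of $H^2_\dR(S,\cV)$ is $D_\pi\otimes\pi$, and the $\sigma$-part of
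$H^1_\dR(C,\cW)$ is $D_\sigma\otimes\sigma$, with invariants taken at each level. Up to Frobenius
semisimplification, duality and a common twist, $D_\pi$ is the Asai parameter of $\pi_\p$ and
$D_\sigma$ is the parameter of $\sigma_\p$. Here they are normalised to be pure of weights $2$
and $1$, in the sense of the monodromy filtration. This combines the description of the Galois
representations \cite{BL,Rei,Nek}, local--global compatibility at $p$ \cite{Sai,Ski}, and
temperedness \cite{Bla}.

\smallskip
(c) We have $H^1_\dR(S,\cV)=0$. Indeed, an irreducible lattice of higher rank has no first
cohomology with finite-dimensional complex coefficients \cite[Chapter IX]{Mrg}.

\smallskip
The classes of holomorphic forms are $\omega_g=\omega_\pi\otimes g$ and
$\omega_f=\omega_\sigma\otimes f$, for fixed vectors $\omega_\pi\in D_\pi$ and
$\omega_\sigma\in D_\sigma$.

The Hecke action on $H^2_\dR(C,\zeta^*\cV)$ is through characters of $G_F(\mathbb A_f)$. Only
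finitely many of them have our tame level and central character. Choose a spherical tame Hecke
operator $T$ that kills these and is the identity on $\sigma^{K^\p}$.

\begin{definition}
The \emph{Hirzebruch--Zagier cycle} $\Delta_{\ell,k}$ is the graph of $\zeta^*A^d\to A^d$,
composed with the projectors defining $\cV$ and $\cW$, and with $T$.
\end{definition}

Applying $T$ to the cycle amounts to replacing $g^\p$ by $Tg^\p$, which does not change
$\Lp(0)$. We make this replacement. Then $D_\pi\otimes\pi_\p\otimes g^\p$ restricts to zero in
$H^2_\dR(C,\zeta^*\cV)$.

Relative classes are represented by pairs $(\alpha,\beta)$ of forms on $S$ and $C$, with
differential $(\nabla\alpha,\zeta^*\alpha-\nabla\beta)$. By (c) there is an exact sequence
\[
0\to H^1_\dR(C,\zeta^*\cV)\to H^2_\dR(S,C;\cV)\to H^2_\dR(S,\cV)\to H^2_\dR(C,\zeta^*\cV).
\]
Let $\widetilde\cE_g$ be the preimage of $D_\pi\otimes g$. Pushing out by $\cg$ and by the
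projection to the $\sigma$-part gives an extension
\begin{equation}\label{eq:ext}
0\to H^1_\dR(C,\cW)_\sigma\to\cE_g\to D_\pi\to0 .
\end{equation}
Its \'etale counterpart is the Abel--Jacobi class of the cycle (cf.\ \cite[\S9]{Jan},
\cite[Theorem A]{HKM}).

The sequence \eqref{eq:ext} has a unique Weil--Deligne splitting $\mathbf s$. To see this, apply
$\Hom(D_\pi,-)$ and consider the lifts of the identity that have Frobenius weight $0$. By (b),
$\Hom(D_\pi,D_\sigma)$ is pure of weight $-1$. So the monodromy operator $N$ maps its weight $0$
part bijectively onto its weight $-2$ part, and exactly one such lift is killed by $N$. By
uniqueness this lift is invariant under the Weil group.

The class $\omega_g$ also has the lift $(g,0)$, which lies in the same step of the Hodge
filtration. That step is zero on $H^1_\dR(C,\cW)$, because $s\geq0$. The Bloch--Kato logarithm
of an extension is the difference of its two splittings (cf.\ \cite[\S3]{HKM}). Thus
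\begin{equation}\label{eq:AJ}
\AJ_p(\Delta_{\ell,k})(\omega_g)=\mathbf s(\omega_\pi)-(g,0)\ \in H^1_\dR(C,\cW)_\sigma .
\end{equation}
Both lifts are canonical. Hence \eqref{eq:AJ} is compatible with change of level and is
$\GL_2(E)$-equivariant in $g$.

We next define $\eta_f$. By (a) and Proposition \ref{prop:family}(1), restriction to $\cI_C$
followed by $e_f$ is a Weil--Deligne morphism
\[
H^1_\dR(C,\cW)\longrightarrow\bM_0 .
\]
It is Hecke equivariant, so it factors through $D_\sigma\otimes\bM_0$. As $\bM_0$ is simple,
Schur's lemma shows that it is $\eta_\chi\otimes e_f$ for a linear form $\eta_\chi$ on $D_\sigma$
with $\eta_\chi(\omega_\sigma)=1$. It also shows that the Weil group acts on $\bM_0$ by scalars,
and that $N=0$ there. Thus $\eta_\chi$ is a Frobenius eigenvector, and
$D_\chi=D_\sigma/\ker\eta_\chi$ is a one-dimensional Weil--Deligne quotient. We put
$\eta_f=\eta_\chi\otimes\lambda_0$, and we write $\AJ_p(\Delta_{\ell,k})(\omega_g\otimes\eta_f)$
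for its value on \eqref{eq:AJ}.

\subsection{Computations: the general case}
The following statement includes the exceptional case.

\begin{prop}\label{prop:reg}
Let $\chi$ be non-critical. There is a morphism of Weil--Deligne representations
$\epsilon\colon D_\pi\to D_\chi$ such that
\[
\AJ_p(\Delta_{\ell,k})(\omega_{g^{[\p]}}\otimes\eta_f)
=(-1)^ss!\;\Lp(0)+\eta_\chi(\epsilon(\omega_\pi)).
\]
\end{prop}

\begin{proof}
In this proof we write $g$ for $g^{[\p]}$. Let $C'=C\times\Gamma$, mapped to $S$ by the translates
of $\zeta$, and let $\cI_C'=\cI_C\times\Gamma$. The group $\Gamma$ acts on the pairs $(S,C')$ and
$(\cI_S,\cI_C')$. Put
\[
e=1-|\Gamma|^{-1}\sum_{x\in\Gamma}\mat1x01 .
\]
Then $eg=g$ and $eG=G$. By Proposition \ref{prop:igusa}(3), $eH^*_\dR(\cI_S,\cV)=0$. So the
connecting map
\[
eH^1_\dR(\cI_C',\cV)\longrightarrow eH^2_\dR(\cI_S,\cI_C';\cV)
\]
is an isomorphism.

Let $\cE'\subset eH^2_\dR(S,C';\cV)$ be the preimage of $D_\pi\otimes g$. It surjects onto
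$D_\pi\otimes g$, since all translates of these classes vanish on $C$. Restrict to the Igusa loci,
invert the connecting map, and take the component $x=0$. This defines a Weil--Deligne morphism
\[
\varrho'\colon\cE'\to H^1_\dR(\cI_C,\zeta^*\cV).
\]
The group $eH^1_\dR(C',\cV)$ consists of the families $(c_x)_{x\in\Gamma}$ in
$H^1_\dR(C,\zeta^*\cV)$ with sum zero, and $\Gamma\neq0$. So taking the component $x=0$ maps
$\cE'$ onto $\widetilde\cE_g$. The kernel consists of the families with $c_0=0$, and $\varrho'$
kills them. Hence $\varrho'$ descends to $\widetilde\cE_g$, and on $H^1_\dR(C,\zeta^*\cV)$ it is the
restriction to $\cI_C$. Composing with $\cg$ and $e_f$ gives a Weil--Deligne morphism
\[
\varrho\colon\cE_g\to\bM_0
\]
such that $\lambda_0\varrho=\eta_f$ on $H^1_\dR(C,\cW)_\sigma$.

On $(\cI_S,\cI_C')$ the coboundary of $(G,0)$ is $(g,G|_{\cI_C'})$. So $(g,0)$ is cohomologous to
$(0,-G|_{\cI_C'})$, and Lemma \ref{lem:primitive} gives
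\[
\lambda_0\varrho(g,0)=-\lambda_0\bigl(e_f\cg(\zeta^*G)\bigr)=-(-1)^ss!\;\Lp(0).
\]
As a Weil--Deligne representation, $\bM_0$ is a sum of copies of $D_\chi$. Therefore
$\lambda_0\varrho\,\mathbf s=\eta_\chi\circ\epsilon$ for a morphism
$\epsilon\colon D_\pi\to D_\chi$. Applying $\lambda_0\varrho$ to \eqref{eq:AJ} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first show that $\epsilon=0$, with weights normalised as in (b). The map $\epsilon$ factors
through $D_\pi/ND_\pi$. By purity, a Jordan block of $N$ of size $j$ contributes the weight $j+1$
to this quotient. If $\sigma_\p$ is a principal series, then $D_\chi$ has weight $1$, and so
$\epsilon=0$. If $\sigma_\p=\mathrm{St}\otimes\chi_0$, then $D_\chi=D_\sigma/ND_\sigma$ has weight
$2$. A non-zero $\epsilon$ would then require a block of size one isomorphic to $D_\chi$. This is a
summand $\chi_0$ of the Asai parameter, which we have excluded.

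By the equivariance of \eqref{eq:AJ} and the definition of $\lambda_0$, the linear form
\[
I(\phi)=\AJ_p(\Delta_{\ell,k})(\omega_{\phi\otimes g^\p}\otimes\eta_f)
\]
satisfies the hypothesis of Lemma \ref{lem:local}. Hence $I(\phi)=Z(g,\chi)I(\phi^\flat)$, and
$I(\phi^\flat)=(-1)^ss!\,\Lp(0)$ by Proposition \ref{prop:reg}.
\end{proof}

\subsection{The spherical case}\label{ss:unr}
Let $\phi$ be the spherical vector with $\phi(1)=1$. It is a product over the primes
$\mathfrak P\mid\p$ of $L$. We normalise the Hecke roots of $g$ at $\mathfrak P$ by
\[
\sum_{m\geq0}\phi_{\mathfrak P}(\varpi_{\mathfrak P}^m)X^m=(1-\alpha X)^{-1}(1-\beta X)^{-1}.
\]
Let $\alpha_f=\chi(\varpi)$ and $\beta_f$ be the eigenvalues of $U$ on the two stabilisations
$f_\alpha,f_\beta$ of $f$, and choose $\lambda$ with $\lambda_0(f_\alpha)=1$. Let $\eta_f^\circ$ be
the multiple of $\eta_f$ that takes the value $1$ on $\omega_f$.

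\begin{proof}[Proof of Corollary \ref{cor:unr}]
We have $f=(\alpha_ff_\alpha-\beta_ff_\beta)/(\alpha_f-\beta_f)$ and $\lambda_0(f_\beta)=0$. Hence
$\eta_f^\circ=(1-\beta_f/\alpha_f)\eta_f$. It remains to check that
$Z(g,\chi)=\sum_m\phi(\varpi^m)X^m$ equals $\mathscr E_\p^{-1}$. In the inert case this is the
definition of the roots. In the split case it is the Rankin--Selberg identity for the termwise
product of two such series. In the ramified case $\varpi$ has valuation $2$, and
\[
\sum_{m\geq0}\frac{\alpha^{2m+1}-\beta^{2m+1}}{\alpha-\beta}X^m
=\frac{1+\alpha\beta X}{(1-\alpha^2X)(1-\beta^2X)} .
\]
By temperedness none of the factors vanishes.
\end{proof}

\begin{remark}
Let $F=\Q$ and $B=M_2(\Q)$, with $p$ unramified in $L$. Our $f$ is the form $f^*$ of \cite{HK}. In
the normalisation of Hecke operators used there, $X$ becomes $p^{-s-1}/\alpha_f^*$. The
computation above, applied to $\chi_t$, turns Theorem \ref{thm:L} into the interpolation formula
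\cite[Theorem 1.1]{HK}. So for the corresponding $\lambda$, our $\Lp$ is the function of \cite{HK}
restricted to the line on which the weight of $g$ is fixed.
\end{remark}

\begin{thebibliography}{HKM26}\small
\bibitem[AI21]{AI} F.~Andreatta, A.~Iovita, \emph{Triple product $p$-adic $L$-functions associated to finite slope $p$-adic families of modular forms}, Duke Math. J. 170 (2021).
\bibitem[BM19]{BM} D.~Barrera Salazar, S.~Molina, \emph{Triple product $p$-adic $L$-functions for Shimura curves over totally real number fields}, arXiv:1908.00091.
\bibitem[Bei13]{Bei} A.~Beilinson, \emph{On the crystalline period map}, Camb. J. Math. 1 (2013).
\bibitem[Bel12]{Bel} J.~Bella\"iche, \emph{Critical $p$-adic $L$-functions}, Invent. Math. 189 (2012).
\bibitem[BF20]{BF} I.~Blanco-Chac\'on, M.~Fornea, \emph{Twisted triple product $p$-adic $L$-functions and Hirzebruch--Zagier cycles}, J. Inst. Math. Jussieu 19 (2020).
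\bibitem[BS17]{BS} I.~Blanco-Chac\'on, I.~Sols, \emph{$p$-adic Abel--Jacobi map and $p$-adic Gross--Zagier formula for Hilbert modular forms}, arXiv:1708.08950.
\bibitem[Bla06]{Bla} D.~Blasius, \emph{Hilbert modular forms and the Ramanujan conjecture}, in Noncommutative geometry and number theory, Vieweg, 2006.
\bibitem[BL84]{BL} J.-L.~Brylinski, J.-P.~Labesse, \emph{Cohomologie d'intersection et fonctions $L$ de certaines vari\'et\'es de Shimura}, Ann. Sci. ENS 17 (1984).
\bibitem[Buz07]{Buz} K.~Buzzard, \emph{Eigenvarieties}, in $L$-functions and Galois representations, Cambridge, 2007.
\bibitem[Car86]{Car} H.~Carayol, \emph{Sur la mauvaise r\'eduction des courbes de Shimura}, Compositio Math. 59 (1986).
\bibitem[Cas95]{Cas} W.~Casselman, \emph{Introduction to the theory of admissible representations of $p$-adic reductive groups}, notes, 1995.
\bibitem[Col96]{Col96} R.~Coleman, \emph{Classical and overconvergent modular forms}, Invent. Math. 124 (1996).
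\bibitem[Col97]{Col97} R.~Coleman, \emph{$p$-adic Banach spaces and families of modular forms}, Invent. Math. 127 (1997).
\bibitem[CN21]{CN} P.~Colmez, W.~Nizio\l, \emph{On the cohomology of $p$-adic analytic spaces, I: The basic comparison theorem}, arXiv:2104.13448.
\bibitem[DR14]{DR} H.~Darmon, V.~Rotger, \emph{Diagonal cycles and Euler systems I: a $p$-adic Gross--Zagier formula}, Ann. Sci. ENS 47 (2014).
\bibitem[Din17]{Din} Y.~Ding, \emph{Formes modulaires $p$-adiques sur les courbes de Shimura unitaires et compatibilit\'e local-global}, M\'em. SMF 155 (2017).
\bibitem[Fli88]{Fli} Y.~Flicker, \emph{Twisted tensors and Euler products}, Bull. SMF 116 (1988).
\bibitem[GHH26]{GHH} A.~Graham, P.~van Hoften, S.~Howe, \emph{$p$-adic Maass--Shimura operators on $\mu$-ordinary Igusa varieties}, arXiv:2607.07427.
\bibitem[GPR23]{GPR} A.~Graham, V.~Pilloni, J.~Rodrigues Jacinto, \emph{$p$-adic interpolation of Gauss--Manin connections on nearly overconvergent modular forms and $p$-adic $L$-functions}, arXiv:2311.14438.
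\bibitem[GK00]{GK00} E.~Gro\ss e-Kl\"onne, \emph{Rigid analytic spaces with overconvergent structure sheaf}, J. reine angew. Math. 519 (2000).
\bibitem[GK04]{GK04} E.~Gro\ss e-Kl\"onne, \emph{De Rham cohomology of rigid spaces}, Math. Z. 247 (2004).
\bibitem[How20]{How} S.~Howe, \emph{A unipotent circle action on $p$-adic modular forms}, Trans. AMS Ser. B 7 (2020).
\bibitem[HK25]{HK} T.-H.~Huang, A.~Kazi, \emph{A $p$-adic Gross--Zagier formula for twisted triple product $p$-adic $L$-functions attached to finite slope families}, arXiv:2501.17474.
\bibitem[HKM26]{HKM} T.-H.~Huang, A.~Kazi, L.~Marannino, \emph{New perspectives on $p$-adic regulator formulae}, arXiv:2601.05406.
\bibitem[Ich08]{Ich} A.~Ichino, \emph{Trilinear forms and the central values of triple product $L$-functions}, Duke Math. J. 145 (2008).
\bibitem[Jan90]{Jan} U.~Jannsen, \emph{Mixed motives and algebraic $K$-theory}, Lecture Notes in Math. 1400, 1990.
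\bibitem[Kas04]{Kas04} P.~Kassaei, \emph{$\mathcal P$-adic modular forms over Shimura curves over totally real fields}, Compositio Math. 140 (2004).
\bibitem[Kas09]{Kas09} P.~Kassaei, \emph{Overconvergence and classicality: the case of curves}, J. reine angew. Math. 631 (2009).
\bibitem[Kat81]{Kat} N.~Katz, \emph{Serre--Tate local moduli}, in Lecture Notes in Math. 868, 1981.
\bibitem[Kaz24]{Kaz} A.~Kazi, \emph{Twisted triple product $p$-adic $L$-function for finite slope families of Hilbert modular forms}, arXiv:2401.13230.
\bibitem[LZZ18]{LZZ} Y.~Liu, S.~Zhang, W.~Zhang, \emph{A $p$-adic Waldspurger formula}, Duke Math. J. 167 (2018).
\bibitem[Mar24]{Mar} L.~Marannino, \emph{Explicit reciprocity laws for diagonal classes: higher level cases}, arXiv:2402.13648.
\bibitem[Mrg91]{Mrg} G.~Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.
\bibitem[Nek18]{Nek} J.~Nekov\'a\v r, \emph{Eichler--Shimura relations and semisimplicity of \'etale cohomology of quaternionic Shimura varieties}, Ann. Sci. ENS 51 (2018).
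\bibitem[Pra92]{Pra} D.~Prasad, \emph{Invariant forms for representations of $\GL_2$ over a local field}, Amer. J. Math. 114 (1992).
\bibitem[Rei97]{Rei} H.~Reimann, \emph{The semi-simple zeta function of quaternionic Shimura varieties}, Lecture Notes in Math. 1657, 1997.
\bibitem[Sai09]{Sai} T.~Saito, \emph{Hilbert modular forms and $p$-adic Hodge theory}, Compositio Math. 145 (2009).
\bibitem[Sha25]{Sha} X.~Shao, \emph{Hyodo--Kato cohomology in rigid geometry: some foundational results}, arXiv:2502.13315.
\bibitem[Ski09]{Ski} C.~Skinner, \emph{A note on the $p$-adic Galois representations attached to Hilbert modular forms}, Doc. Math. 14 (2009).
\end{thebibliography}
\end{document}
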